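\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mx}{\mu_{\max}}

\title{A Short Proof of the Convergence Theorem for\\
Thresholding-based Iterative Selection Procedures}
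\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of She's convergence theorem for thresholding-based iterative selection procedures (TISP). The theorem says that, for a suitably scaled design, iterating an arbitrary thresholding rule decreases the penalized least-squares criterion built from that rule. Earlier proofs view the rule as the solution of a minimization problem and exploit its optimality. We use instead that a nondecreasing function and its generalized inverse compare numbers in the same way. This gives one inequality along the segment joining two iterates, and its average and its limit at an endpoint are the two cases of the theorem. No surrogate function, minimizer or subdifferential is needed, and jumps and flat pieces of the rule require no separate treatment. The same computation shows that the admissible scaling is determined exactly by the Lipschitz constant of the rule, and that no other penalty can enlarge it.
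\end{abstract}

\section{Introduction}

The lasso~\cite{Tib} can be computed by alternating a gradient step with soft-thresholding (Daubechies \emph{et al.}~\cite{DDD}). Other rules, such as hard-thresholding and SCAD (Fan \& Li~\cite{FanLi}), shrink large coefficients less, but their penalties are nonconvex. She~\cite{She09} studied the iteration for a general rule under the name TISP. His convergence theorem~\cite[Theorem~3.1]{She09} states that each step lowers the penalized criterion, provided that the norm of the design stays below a bound set by the curvature of the penalty. The result has since been extended or reproved by She~\cite{She12}, Kowalski~\cite{Kow}, Bayram~\cite{Bay} and Hurault \emph{et al.}~\cite{HCLP}, among others.

Our aim is to prove this theorem in full, directly from the definitions. Section~\ref{sec:motiv} explains the idea. Section~\ref{sec:tisp} states the theorem and its consequences, and compares the proof with earlier ones. Section~\ref{sec:sharp} determines the exact range of scalings for every rule, and Section~\ref{sec:disc} records some extensions. The proofs are collected in the Appendix and rely on no outside result. That of the convergence theorem is Appendix~\ref{app:main}.

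\section{Motivation -- From Minimization to Order}
\label{sec:motiv}

Given $\bX\in\R^{n\times p}$ and $\by\in\R^n$, with $n$ and $p$ arbitrary, the criterion is
\begin{equation}\label{eq:f}
f(\bb)=\tfrac12\|\bX\bb-\by\|_2^2+P(\bb),\qquad P(\bb)=\sum_{i=1}^p P(\beta_i).
\end{equation}
One step of TISP moves from $\bb$ to $\bg=\Theta(\bt)$, where $\bt=\bb-\bX^T(\bX\bb-\by)$ and the rule $\Theta$ acts on each coordinate. The change in the quadratic term is explicit. All the work therefore lies in bounding $P(\bb)-P(\bg)$ from below.

The curvature assumption on $P$ gives such a bound in terms of the slope of $P$ at $\bg$. Unfortunately, $\bg$ is just where the slope tends to be undefined, since thresholding sends a whole interval to the kink of $P$ at the origin. The usual remedy is to show that $\bg$ minimizes $\frac12\|\cdot-\bt\|_2^2+P$, and to extract a generalized slope from the optimality condition.

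We never evaluate the slope at $\bg$. By construction, the slope of $P$ at $u$ is $\Theta^{-1}(u)-u$. Moreover, $\Theta^{-1}(u)\ge t$ when $u$ lies to the right of $\Theta(t)$, and $\Theta^{-1}(u)\le t$ when $u$ lies to the left. So on leaving $\bg$ in any direction, we immediately have a one-sided bound on the slope in that direction. This is all that the theorem requires.

\section{Convergence of TISP}
\label{sec:tisp}

\subsection{Rules and Their Penalties}
\label{sec:rules}

We keep the setting of~\cite{She09} and suppress the regularization parameter $\lambda$, which is fixed. A \emph{thresholding rule} is an odd nondecreasing function $\Theta:\R\to\R$ with $0\le\Theta(t)\le t$ for $t\ge0$ and $\Theta(t)\to\infty$ as $t\to\infty$. It need not be continuous. Put
\begin{equation}\label{eq:inv}
\Theta^{-1}(u)=\sup\{v:\Theta(v)\le u\}\quad(u\ge0),\qquad
\Theta^{-1}(u)=-\Theta^{-1}(-u)\quad(u<0),
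\end{equation}
and define the penalty by
\begin{equation}\label{eq:P}
s(u)=\Theta^{-1}(u)-u,\qquad
P(\theta)=\int_0^{|\theta|}s(u)\,du=\int_0^{\theta}s(u)\,du .
\end{equation}
The function $\Theta^{-1}$ is finite and nondecreasing, and $s\ge0$ on $[0,\infty)$. Hence $P$ is continuous and nonnegative.\footnote{The convention at $u=0$ is immaterial. If $\tau=\sup\{v:\Theta(v)\le0\}$, everything below holds with any value in $[-\tau,\tau]$ assigned to $\Theta^{-1}(0)$.} Like $\Theta$, the function $s$ acts on vectors coordinatewise.

The penalty satisfies the \emph{bounded curvature condition} (BCC) with a symmetric matrix $\bH$ if
\begin{equation}\label{eq:bcc}
P(\bb+\bD)-P(\bb)\ge\ip{\bD}{s(\bb)}-\tfrac12\bD^T\bH\bD
\qquad\text{for all }\bb,\bD\in\R^p .
\end{equation}
This excludes no rule, because $\bH=\bI$ always works (Appendix~\ref{app:cons}).

\subsection{The Theorem and Its Consequences}

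Write $\bS=\bX^T\bX$, let $\mx$ denote the largest singular value, and let $\vee$ denote the maximum. From any starting point $\bb^{(0)}$, TISP generates
\begin{equation}\label{eq:tisp}
\bb^{(j+1)}=\Theta\big((\bI-\bS)\bb^{(j)}+\bX^T\by\big).
\end{equation}
The following is Theorem~3.1 of~\cite{She09}, with the constant written out.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a thresholding rule whose penalty \eqref{eq:P} satisfies \eqref{eq:bcc}, and put
\[
C=\tfrac12\Big[\,1\vee\big(2-\mx(\bH)\big)-\mx(\bS)\Big].
\]
Then for every $j\ge0$,
\begin{equation}\label{eq:descent}
f(\bb^{(j)})-f(\bb^{(j+1)})\ge C\,\|\bb^{(j)}-\bb^{(j+1)}\|_2^2 .
\end{equation}
In particular, $f(\bb^{(j)})$ is nonincreasing if $\mx(\bS)\le1\vee(2-\mx(\bH))$. If this inequality is strict, \eqref{eq:descent} holds with a positive constant that depends only on $\bX$ and $\bH$.
\end{theorem}

The standard rules give Corollaries~3.1--3.3 of~\cite{She09}.

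\begin{corollary}\label{cor:rules}
Inequality \eqref{eq:descent} holds with $C=\frac12(\rho-\mx(\bS))$, where $\rho=2$ for soft-thresholding, $\rho=2-1/(a-1)$ for SCAD-thresholding with parameter $a>2$, and $\rho=1$ for hard-thresholding.
\end{corollary}

The proof of the theorem also yields the statements on limit points and global optimality that accompany it in~\cite[Propositions~3.2 and~3.3]{She09}.

\begin{proposition}\label{prop:limit}
In the setting of Theorem~\ref{thm:main}, let $\bb^*$ be a fixed point of \eqref{eq:tisp}, or suppose that $C>0$ and let $\bb^*$ be a limit point of the iterates. Then
\begin{equation}\label{eq:stat}
f(\bb^*+\bd)-f(\bb^*)\ge\tfrac12\bd^T(\bS-\bH)\bd\qquad\text{for all }\bd\in\R^p .
\end{equation}
Thus $\bb^*$ is stationary, in the sense that no directional derivative of $f$ at $\bb^*$ is negative. It is a global minimizer if $\bS-\bH$ is positive semi-definite. When $C>0$, a limit point $\bb^*$ is a fixed point provided that $\Theta$ is continuous at each coordinate of $(\bI-\bS)\bb^*+\bX^T\by$.
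\end{proposition}

The continuity proviso is absent from~\cite{She09} and present in~\cite{She12}. It cannot be dropped. For $\Theta(t)=t\,1_{|t|>1}$, $n=p=1$, $X=y=1/\sqrt2$ and $\beta^{(0)}=2$, the iterates are $1+2^{-j}$, and their limit $1$ is mapped to $0$.

\subsection{Related Work}

The original proof~\cite[Appendix~A.1]{She09} introduces a surrogate function of two vector arguments. It quotes a result of Antoniadis~\cite{Ant} to identify the minimizer of the surrogate, and derives quadratic growth around that minimizer from a stationarity equation. Two points there need extra care. The quoted result is stated only at continuity points of $\Theta$. Also, the stationarity equation amounts to $\Theta^{-1}(\Theta(t))=t$, which fails inside the flat pieces of the rule unless $s$ is read as a set. She~\cite{She12} later gave a self-contained proof covering grouped predictors and generalized linear models, under the assumption that the quantities being thresholded avoid the discontinuities.

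Kowalski~\cite{Kow} and Bayram~\cite{Bay} treat the iteration as a proximal gradient method with a weakly convex penalty. The shortest argument known to us is of this type, and is given by Hurault \emph{et al.}~\cite[Theorem~1(i)]{HCLP}. It is a few lines long once the proximal framework is in place. To obtain Theorem~\ref{thm:main} from it, one needs four ingredients:
\begin{enumerate}
\item[(a)] $\Theta(t)$ minimizes $\frac12(\cdot-t)^2+P$ for every $t$ (see~\cite{Ant,GN});
\item[(b)] the optimality condition for this problem, in terms of a subdifferential for nonconvex functions;
\item[(c)] weak convexity of $P$, and the extension of \eqref{eq:bcc} from the particular slope $s$ to every element of that subdifferential;
\item[(d)] the expansion of the loss.
\end{enumerate}
Our proof keeps (d). It replaces (a)--(c) by the sign inequality \eqref{eq:order}, which is a restatement of the definition \eqref{eq:inv}. The saving comes from the fact that the theorem starts from a rule. When one starts from a penalty, possibly nonseparable, (a) is a definition and the proximal argument is the natural one.

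The individual tools are classical. Inequality \eqref{eq:order} is the basic property of generalized inverses~\cite{EH}. Integrating it is the area argument behind Young's inequality~\cite{Young}, and is also how (a) is usually verified~\cite{Ant,She12}. Testing a monotonicity relation at nearby points and passing to the limit is a device associated with Minty~\cite{Minty}. The intermediate bound \eqref{eq:pen} is the three-point inequality of~\cite{Bay,HCLP}, and we combine it with the loss as those papers do. Our contribution is the direct passage from \eqref{eq:order} to both cases of that bound.

\section{The Exact Range of Scalings}
\label{sec:sharp}

The matrix $\bH$ in Theorem~\ref{thm:main} is not unique, so it is natural to ask for the best bound available for a given rule. Let
\[
K=\sup_{t<t'}\frac{\Theta(t')-\Theta(t)}{t'-t}\in(0,\infty]
\]
be the Lipschitz constant of $\Theta$, with the convention $1/\infty=0$.

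\begin{theorem}\label{thm:sharp}
Let $\Theta$ be any thresholding rule.
\begin{enumerate}
\item[(i)] For all $\bX$, $\by$ and $\bb^{(0)}$, inequality \eqref{eq:descent} holds with $C=\frac12\big(1+1/K-\mx(\bS)\big)$.
\item[(ii)] Let $n=p=1$ and $X=x\neq0$, and replace $P$ in \eqref{eq:f} by an arbitrary function $Q:\R\to\R$. If \eqref{eq:descent} holds with some real constant $C$ for all $y$ and $\beta^{(0)}$, then $C\le\frac12(1+1/K-x^2)$.
\end{enumerate}
\end{theorem}

Hence $1+1/K$ is the largest bound on $\mx(\bS)$ that guarantees descent, whatever penalty is used to measure it. For soft-, SCAD- and hard-thresholding with $\lambda>0$, the constant $K$ equals $1$, $(a-1)/(a-2)$ and $\infty$ respectively. None of the values in Corollary~\ref{cor:rules} can therefore be improved. For any discontinuous rule, including the hybrid rule of~\cite{She09}, the exact bound is $1$.

Part (i) is known in substance. Gribonval \& Nikolova~\cite{GN} relate the Lipschitz constant of a proximity operator to the weak convexity of its penalty, and a bound of the same form appears in~\cite[Corollary~1]{HCLP} for smooth denoisers. Rotaru \emph{et al.}~\cite{RPG} obtain tight one-step estimates for the related difference-of-convex algorithm, as worst cases over classes of functions. Part (ii) concerns each individual rule and all penalties at once, and we have not seen it elsewhere.

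\section{Discussion}
\label{sec:disc}

The proof explains the maximum in the condition $\mx(\bS)\le1\vee(2-\mx(\bH))$. Both terms come from the slope bound \eqref{eq:slope}. Averaging it over the segment between two iterates gives the first, and using it next to the new iterate gives the second.

Three extensions of Theorem~\ref{thm:main}, all considered in~\cite{She12}, need no further idea. First, each coordinate may have its own rule, since \eqref{eq:order} is applied coordinatewise. Second, one may add to $P$ any function $q\ge0$ that vanishes on the range of $\Theta$, because this can only increase the left side of \eqref{eq:descent}. For hard-thresholding, this covers the $l_0$-penalty. Third, the squared error may be replaced by a loss with an $L$-Lipschitz gradient, with $\bt$ the corresponding gradient step. Then \eqref{eq:loss} becomes a lower bound with $L\bI$ in place of $\bS$.

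As in~\cite{She09}, convergence here refers to the values of $f$ and the lengths of the steps. We make no claim that the whole sequence $\bb^{(j)}$ converges, and we do not revisit the selection and risk bounds of that paper.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

For all real $u$ and $t$,
\begin{equation}\label{eq:order}
\big(u-\Theta(t)\big)\big(\Theta^{-1}(u)-t\big)\ge0 .
\end{equation}
Indeed, let $u\ge0$. If $\Theta(t)\le u$, then $t$ belongs to the set in \eqref{eq:inv}. Otherwise $t$ is an upper bound of that set. Changing the signs of $u$ and $t$ gives the case $u<0$.

Let $\bt,\bd\in\R^p$, $\bg=\Theta(\bt)$ and $r>0$. Apply \eqref{eq:order} to the coordinates of $\bg+r\bd$ and $\bt$, sum, and divide by $r$. Since $\Theta^{-1}(u)=u+s(u)$, this reads
\begin{equation}\label{eq:slope}
\ip{\bd}{s(\bg+r\bd)}\ge\ip{\bd}{\bt-\bg}-r\|\bd\|_2^2 .
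\end{equation}
It follows that, for both $\bA=\bI$ and $\bA=\bH$,
\begin{equation}\label{eq:pen}
P(\bg+\bd)-P(\bg)\ge\ip{\bd}{\bt-\bg}-\tfrac12\bd^T\bA\bd .
\end{equation}
For $\bA=\bI$, integrate \eqref{eq:slope} over $0<r<1$ and use \eqref{eq:P}. For $\bA=\bH$, insert \eqref{eq:slope} into \eqref{eq:bcc} at the point $\bg+r\bd$ to get
\[
P(\bg+r\bd+\bd)-P(\bg+r\bd)\ge\ip{\bd}{\bt-\bg}-r\|\bd\|_2^2-\tfrac12\bd^T\bH\bd ,
\]
and let $r\downarrow0$, using the continuity of $P$.

Now take $\bb=\bb^{(j)}$ and $\bt=\bb-\bX^T(\bX\bb-\by)$, so that $\bg=\bb^{(j+1)}$, and take $\bd=\bb-\bg$. Expanding the square gives
\begin{equation}\label{eq:loss}
\tfrac12\|\bX\bb-\by\|_2^2-\tfrac12\|\bX\bg-\by\|_2^2=\ip{\bd}{\bb-\bt}-\tfrac12\bd^T\bS\bd .
\end{equation}
When \eqref{eq:pen} and \eqref{eq:loss} are added, $\bt$ cancels:
\[
f(\bb)-f(\bg)\ge\|\bd\|_2^2-\tfrac12\bd^T(\bA+\bS)\bd
\ge\tfrac12\big(2-\mx(\bA)-\mx(\bS)\big)\|\bd\|_2^2 .
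\]
The better of the two choices of $\bA$ gives \eqref{eq:descent}. \qed

\subsection{Proofs of Corollary \ref{cor:rules} and Proposition \ref{prop:limit}}
\label{app:cons}

If $s(u)+hu$ is nondecreasing in $u$, then
\[
P(u+\Delta)-P(u)-\Delta s(u)=\int_u^{u+\Delta}\big(s(v)-s(u)\big)\,dv\ge-\tfrac12h\Delta^2 ,
\]
so the BCC holds with $\bH=h\bI$. The value $h=1$ works for every rule, because $\Theta^{-1}$ is nondecreasing. On $[0,\infty)$ we have $s(u)=\lambda$ for soft-thresholding and $s(u)=\min\{\lambda,(a\lambda-u)_+/(a-1)\}$ for SCAD. In both cases the odd extension jumps upward at the origin. We may thus take $h=0$ and $h=1/(a-1)$ respectively, and the corollary follows.

For the proposition, put $\bt^*=\bb^*-\bX^T(\bX\bb^*-\by)$. We first show that
\begin{equation}\label{eq:penstar}
P(\bb^*+\bd)-P(\bb^*)\ge\ip{\bd}{\bt^*-\bb^*}-\tfrac12\bd^T\bH\bd\qquad\text{for all }\bd .
\end{equation}
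At a fixed point this is \eqref{eq:pen}. Suppose instead that $C>0$ and $\bb^{(j_k)}\to\bb^*$. Since $f\ge0$, summing \eqref{eq:descent} shows that $\bb^{(j+1)}-\bb^{(j)}\to\boldsymbol{0}$. Hence $\bt_k=(\bI-\bS)\bb^{(j_k)}+\bX^T\by$ satisfies
\[
\bt_k\to\bt^*,\qquad \Theta(\bt_k)=\bb^{(j_k+1)}\to\bb^* .
\]
Applying \eqref{eq:pen} at $\bt_k$ and passing to the limit gives \eqref{eq:penstar}. If $\Theta$ is continuous at the coordinates of $\bt^*$, we also get $\bb^*=\Theta(\bt^*)$.

Finally, the loss changes by $\ip{\bd}{\bb^*-\bt^*}+\frac12\bd^T\bS\bd$ between $\bb^*$ and $\bb^*+\bd$. Adding this to \eqref{eq:penstar} gives \eqref{eq:stat}, and with it the claim on global optimality. For stationarity, replace $\bd$ by $r\bd$ in \eqref{eq:stat}, divide by $r$, and let $r\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

(i) If $K=\infty$, this is the case $\bA=\bI$ of Appendix~\ref{app:main}. If $K<\infty$, then $\Theta$ is continuous, so $\Theta(\Theta^{-1}(u))=u$ and hence $|u-\Theta(t)|\le K|\Theta^{-1}(u)-t|$. The right side of \eqref{eq:order} can therefore be raised to $(u-\Theta(t))^2/K$, which adds $r\|\bd\|_2^2/K$ to the right side of \eqref{eq:slope}. Integrating over $0<r<1$ gives \eqref{eq:pen} with $\bA=(1-1/K)\bI$. Adding \eqref{eq:loss} proves the claim.

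(ii) Take $t<t'$ such that $\gamma=\Theta(t)$ and $\gamma'=\Theta(t')$ differ, and put $d=\gamma'-\gamma>0$. Since $x\ne0$, the number $\beta^{(0)}-x(x\beta^{(0)}-y)$ can be given any value by the choice of $y$. Start at $\gamma'$ and make this number equal to $t$, so that the next iterate is $\gamma$. Then start at $\gamma$ and make it equal to $t'$, so that the next iterate is $\gamma'$. By \eqref{eq:loss}, the hypothesis for these two steps says that
\begin{align*}
Q(\gamma')-Q(\gamma)+d(\gamma'-t)-\tfrac12x^2d^2&\ge Cd^2,\\
Q(\gamma)-Q(\gamma')-d(\gamma-t')-\tfrac12x^2d^2&\ge Cd^2 .
\end{align*}
On adding, $Q$ cancels and we obtain $2C\le1+(t'-t)/d-x^2$. The infimum of $(t'-t)/d$ over all such pairs is $1/K$. \qed

\end{document}
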